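\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{THM}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Affine extractors with exponential error,\\ without algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bourgain, Dvir and Leeman
on affine extractors over large prime fields. Earlier proofs depend on Deligne's
Riemann hypothesis over finite fields. This one uses a $q$-adic trace, computed in
two bases, and the orthogonality of characters.
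\end{abstract}

\section{Introduction}

A map $E:\F_q^n\to\F_q^m$ is an {\em affine extractor} for dimension $k$, with error
$\eps$, if it turns a uniform point $X_V$ of any $k$-dimensional affine subspace
$V\subset\F_q^n$ into an output that is $\eps$-close to uniform.\footnote{Two
distributions are {\sf $\eps$-close} if the probabilities they give to any event
differ by at most $\eps$. Equivalently, their $\ell_1$ distance is at most $2\eps$.}
It is {\em explicit} if it can be evaluated deterministically in time $\poly(n,\log q)$.

Over fields of size polynomial in $n$, Gabizon and Raz \cite{GR08} found explicit
affine extractors with error $q^{-\Omega(1)}$. Bourgain, Dvir and Leeman \cite{BDL16}
reduced the error to $q^{-\Omega(k)}$. Their theorem gives $m=\lfloor\beta k\rfloor$
for any $\beta<1/2$, provided that $q>n^{C\log\log n}$ is prime and $q-1$ has few
prime factors. Guo, Volk, Jalan and Zuckerman \cite{GVJZ23} removed the condition on
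$q-1$. Chattopadhyay \cite{Cha26} recently gave a simpler construction, which works
for every $\beta<1$ and over every field of size at least $n^C$.

Each of these three proofs of exponentially small error reduces the problem to a
multivariate exponential sum, and then quotes a deep bound for that sum. In
\cite{BDL16,GVJZ23} it is Deligne's bound \cite{Del74}. In \cite{Cha26} it is the bound
of Adolphson and Sperber \cite{AS89}, which in turn rests on Deligne's work. This note
proves the whole theorem, including the exponential sum bound, in a few pages. It uses
no cohomology and no algebraic geometry, not even Weil's bound in one variable. The
only background is linear algebra and the basic properties of finite and $q$-adic fields.

\begin{THM}\label{THM-main}
Let $\beta\in(0,1)$, let $k\le n$ be positive integers and put
$m=\lfloor\beta k\rfloor$. For every prime $q\ge(3n)^{4/(1-\beta)}$ there is an explicit
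affine extractor $E:\F_q^n\to\F_q^m$ for dimension $k$ with error $q^{-(1-\beta)k/4}$.
\end{THM}

This contains the theorem of \cite{BDL16}. Its parameters are essentially those of
\cite{Cha26} in the case of prime fields.

The proof turns on a sign. As a function of $r$, each of our exponential sums in $k$
variables over $\F_{q^r}$ has the form $(-1)^k\sum_j\alpha_j^r$. We realize a power of
the given sum as one slice of a sum with one more variable. The slice and the whole sum
have opposite signs, so no $\alpha_j$ is lost to cancellation when we subtract one from
the other. The difference consists of the other slices, and these are designed to be
easy to bound.

The ingredients come from earlier work. The construction and its reduction to an
exponential sum are taken from \cite{Cha26}, which builds on \cite{GR08} and on a choice
of coordinates from \cite{DL12,BDL16}. The formula $(-1)^k\sum_j\alpha_j^r$ is a special
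case of the $q$-adic part of \cite{AS89}. We prove it directly by Dwork's method
\cite{Dwo60,Dwo62}, handling traces as in Serre \cite{Ser62}. The key idea of coupling
many copies of a sum by the form $x_1x_2+\dots+x_{N-1}x_N$, and the estimate for the
coupled sum, come from the new proof of Deligne's `Weil II' presented in Zhang's notes
\cite{Zha26}. That proof uses $\ell$-adic sheaves and a perverse weak Lefschetz theorem.
What we add is the observation that the coupling preserves the class of polynomials
needed for the extractor, so that the sign in Dwork's formula can replace all of the
sheaf theory.

Section~\ref{sec-construction} defines the extractor and Section~\ref{sec-analysis}
bounds its error. Section~\ref{sec-explicit} gives the running time, and
Section~\ref{sec-final} deduces Theorem~\ref{THM-main}.

\section{The construction}\label{sec-construction}

Define $E=(E_1,\ldots,E_m):\F_q^n\to\F_q^m$ by
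$$ E_i(x_1,\ldots,x_n)=\sum_{j=1}^n x_j^{\,i+j+1}. $$
Up to the order of the coordinates, this is the map of \cite{Cha26} with all exponents
raised by two. The shift makes every exponent at least $3$.

\section{The analysis}\label{sec-analysis}

Our goal in this section is the following error bound.

\begin{thm}\label{thm-analysis}
Let $1\le m<k\le n$ and let $q>2n$ be prime. For every $k$-dimensional affine subspace
$V\subset\F_q^n$, the output $E(X_V)$ is $(3n)^kq^{(m-k)/2}$-close to uniform.
\end{thm}

\subsection{Preliminaries}

Throughout, $q\ge5$ is prime and $\chi(t)=\exp(2\pi i t/q)$ for $t\in\F_q$. We begin
with the standard XOR lemma.

\begin{lem}\label{lem-XOR}
If a random variable $Z$ on $\F_q^m$ has $|\E[\chi(c\cdot Z)]|\le\eps$ for all $c\ne0$,
then it is $\eps q^{m/2}$-close to uniform.
\end{lem}
\begin{proof}
Put $\Delta(z)=\Pr[Z=z]-q^{-m}$. By Cauchy--Schwarz and Parseval,
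\[ \Big(\sum_z|\Delta(z)|\Big)^2\le q^m\sum_z\Delta(z)^2
 =\sum_{c\ne0}|\E[\chi(c\cdot Z)]|^2\le q^m\eps^2. \qedhere \]
\end{proof}

Given integers $d_1,\ldots,d_k$ with $3\le d_i<q$, the {\sf weight} of a monomial
$x^u=x_1^{u_1}\cdots x_k^{u_k}$ is $w(u)=\sum_iu_i/d_i$. We call
$f\in\F_q[x_1,\ldots,x_k]$ {\sf nearly diagonal}, with degrees $d_1,\ldots,d_k$, if
$$ f=c_1x_1^{d_1}+\dots+c_kx_k^{d_k}+(\text{terms of weight less than }1),
 \qquad c_1,\ldots,c_k\ne0. $$
The next bound takes the place of the theorems of Deligne and Adolphson--Sperber. It is
proved in Section~\ref{sec-sum}.

\begin{thm}\label{thm-sum}
If $f$ is nearly diagonal with degrees $d_1,\ldots,d_k$, then
$$ \Big|\sum_{x\in\F_q^k}\chi(f(x))\Big|\le\prod_{i=1}^k(1+d_i\sqrt q). $$
\end{thm}

The proof passes through extension fields. For $r\ge1$ we always write $Q=q^r$. Let
$\Tr(t)=t+t^q+\dots+t^{q^{r-1}}$ be the trace from $\F_Q$ to $\F_q$, so that
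$\chi_r=\chi\circ\Tr$ is a nontrivial additive character of $\F_Q$. Put
$$ S_r(f)=\sum_{x\in(\F_Q^*)^k}\chi_r(f(x)). $$

\begin{lem}\label{lem-sign}
If $f$ is nearly diagonal with degrees $d_1,\ldots,d_k$, then there are
$D=d_1\cdots d_k$ complex numbers $\alpha_1,\ldots,\alpha_D$ such that
$$ S_r(f)=(-1)^k(\alpha_1^r+\dots+\alpha_D^r)\qquad\text{for all } r\ge1. $$
\end{lem}

The lemma is an algebraic identity and makes no claim about the size of the $\alpha_j$.
It is proved in Section~\ref{sec-sign}.

\subsection{Proof of Theorem~\ref{thm-analysis}}

Call the coordinate $x_j$ {\sf free} if, on $V$, it is not an affine function of
$x_{j+1},\ldots,x_n$. The free coordinates and the constant $1$ form a basis for the
affine functions on $V$. Hence there are $k$ free coordinates, and they identify $V$
with $\F_q^k$. Every other coordinate is an affine function of the free coordinates of
larger index.

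Fix a nonzero $c\in\F_q^m$ and let $s$ be the largest index with $c_s\ne0$. Then
$c\cdot E(x)=\sum_jP_j(x_j)$, where $P_j$ has degree exactly $d_j=s+j+1$. Note that
$3\le d_1<\dots<d_n\le2n$. Write this sum in terms of the free coordinates, giving a
free $x_j$ the weight $1/d_j$. If $x_j$ is free, then $P_j(x_j)$ is $c_sx_j^{d_j}$ plus
terms of smaller weight. If it is not, then $P_j(x_j)$ has degree at most $d_j$ in
variables of weight less than $1/d_j$, so all its terms have weight less than $1$.

Thus $c\cdot E$ is nearly diagonal on $V$, and Theorem~\ref{thm-sum} gives
$$ |\E[\chi(c\cdot E(X_V))]|\le q^{-k}(1+2n\sqrt q)^k\le(3n)^kq^{-k/2}. $$
Now apply Lemma~\ref{lem-XOR}. \qed

\subsection{Proof of Theorem~\ref{thm-sum}}\label{sec-sum}

We show that the numbers $\alpha_j$ of Lemma~\ref{lem-sign} satisfy
$|\alpha_j|\le q^{k/2}$. Fix $N\ge2$. Take $N$ blocks $y_1,\ldots,y_N$ of $k$ variables
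each, and one more variable $h$. Let
$$ F=f(y_1)+\dots+f(y_N)+(h^4-1)+(h-1)(y_1\cdot y_2+\dots+y_{N-1}\cdot y_N). $$
Assign the degrees $d_1,\ldots,d_k$ to each block and the degree $4$ to $h$. The
monomials of the last product have weight at most $\frac14+\frac23<1$, so $F$ is nearly
diagonal in $Nk+1$ variables.

The terms of $S_r(F)$ with $h=1$ add up to $S_r(f)^N$. For a fixed $h\ne1$, the terms
add up to
$$ \chi_r(h^4-1)\cdot\mathbf 1^t\,\Phi\,(W\Phi)^{N-1}\,\mathbf 1. $$
Here vectors and matrices are indexed by $\F_Q^k$, the vector $\mathbf 1$ is all ones,
$W_{x,y}=\chi_r((h-1)\,x\cdot y)$, and $\Phi$ is diagonal, with entry $\chi_r(f(x))$ at
$x\in(\F_Q^*)^k$ and $0$ elsewhere. By orthogonality of characters, $Q^{-k/2}W$ is
unitary. Also, $\Phi$ has operator norm at most $1$ and $\mathbf 1$ has length $Q^{k/2}$.
So the displayed number has absolute value at most $Q^{(N+1)k/2}$. Summing over $h\ne1$,
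we get
\begin{equation}\label{eq-slices}
 |S_r(F)-S_r(f)^N|\le B^r,\qquad\text{where } B=q^{(N+1)k/2+1}.
\end{equation}

Let $\gamma_l$ be the numbers that Lemma~\ref{lem-sign} gives for $F$. Since $Nk+1$ and
$Nk$ have opposite parity,
$$ S_r(F)-S_r(f)^N=(-1)^{Nk+1}\Big[\sum_l\gamma_l^r+\Big(\sum_j\alpha_j^r\Big)^N\Big]. $$
After expanding, the bracket is $\sum_\lambda\lambda^r$, where $\lambda$ runs over a
finite list that is independent of $r$ and includes every $\alpha_j^N$. By
(\ref{eq-slices}), the series
$$ \sum_{r\ge1}\Big(\sum_\lambda\lambda^r\Big)z^r
 =\sum_\lambda\frac{\lambda z}{1-\lambda z} $$
converges for $|z|<1/B$. The right side has a pole at $1/\lambda$ for each nonzero
$\lambda$, because repeated entries of the list add up and cannot cancel. Therefore
$|\alpha_j|^N\le B$. Taking $N$th roots and letting $N\to\infty$ gives
$|\alpha_j|\le q^{k/2}$. In particular,
\begin{equation}\label{eq-torus}
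 |S_1(f)|\le\prod_{i=1}^k(d_i\sqrt q).
\end{equation}

Finally, split the sum over $\F_q^k$ according to the set $I$ of nonzero coordinates.
Setting the other variables to zero leaves a nearly diagonal polynomial, or a constant
if $I$ is empty. By (\ref{eq-torus}), the whole sum has absolute value at most
$\sum_I\prod_{i\in I}(d_i\sqrt q)=\prod_i(1+d_i\sqrt q)$. \qed

\subsection{Proof of Lemma~\ref{lem-sign}}\label{sec-sign}

We express $S_r(f)$ through the trace of an operator on power series, and then compute
that trace in a basis in which the operator is block triangular.

Let $\Omega$ be the completion of an algebraic closure of the $q$-adic numbers. In this
subsection $\pi$ denotes an element of $\Omega$ with $\pi^{q-1}=-q$, and the absolute
value of $\Omega$ is normalized so that $\|\pi\|=1/4$. Recall that
$\|a+b\|\le\max(\|a\|,\|b\|)$, so a series whose terms tend to zero converges and can be
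summed in any order. Recall also that reduction $z\mapsto\bar z$ to the residue field
maps the solutions of $z^Q=z$ bijectively onto $\F_Q$. The first step is to represent
the characters $\chi_r$ by Dwork's power series.

\begin{claim}\label{cla-theta}
The series $\theta(z)=\exp(\pi z-\pi z^q)=\sum_j\theta_jz^j$ has
$\|\theta_j\|\le2^{-j}$. The number $\zeta=\theta(1)$ is a primitive $q$th root of unity,
and whenever $z^Q=z$,
$$ \theta(z)\,\theta(z^q)\cdots\theta(z^{q^{r-1}})=\zeta^{\Tr(\bar z)}. $$
\end{claim}
\begin{proof}
The terms of degree $1$ and $q$ in $\log(1+\pi z)$ are $\pi z$ and $-\pi z^q$. Hence
$$ \theta(z)=(1+\pi z)\exp(\pi y),\qquad
 y=\sum_{j\ge2,\ j\ne q}\frac{(-1)^j\pi^{j-1}}{j}\,z^j. $$
If $j\ge2$, $j\ne q$ and $q^\nu$ exactly divides $j$, then $j\ge2+2\nu(q-1)$. This is
clear for $\nu\le1$, and follows from $q^\nu\ge2\nu q$ for $\nu\ge2$. It says that
$\|\pi^{j-1}/j\|\le2^{-j}$. Moreover $\|\pi^l/l!\|\le1/4$ for $l\ge1$, since $q$ divides
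$l!$ at most $(l-1)/(q-1)$ times. Expanding the exponential gives $\theta_0=1$,
$\theta_1=\pi$ and $\|\theta_j\|\le2^{-j}/4$ for $j\ge2$.

The series $\eta(z)=\exp(q\pi z)$ converges and is nonzero for $\|z\|\le1$, and
$\theta(z)^q=\eta(z)/\eta(z^q)$. So the $q$th power of the product in the claim
telescopes to $1$. Write $a\approx b$ for $\|a-b\|<\|\pi\|$. The coefficient bounds show
that the product is $\approx1+\pi t$, where $t\in\{0,\ldots,q-1\}$ represents
$\Tr(\bar z)$. The case $z=r=1$ gives $\zeta^q=1$ and $\zeta\approx1+\pi$, and hence
$\zeta^s\approx1+\pi s$ for $s=0,\ldots,q-1$. No two of these $q$ numbers are equivalent
under $\approx$. They are therefore all the $q$th roots of unity, and the product must
be $\zeta^t$.
\end{proof}

\paragraph{The sum as a trace.}
For a formal series $g\in\Omega[[x_1,\ldots,x_k]]$, let $g_u$ be its coefficient of
$x^u$, and write $g(x^q)$ for $g(x_1^q,\ldots,x_k^q)$. Lift each coefficient of $f$ to a
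solution of $z^q=z$ in $\Omega$, keeping the names $f$, $f_u$ and $c_i$ for the lifts.
Define
$$ G=\prod_u\theta(f_ux^u),\qquad \Lambda g=\sum_ug_{qu}x^u,\qquad Tg=\Lambda(Gg). $$
The monomials of $f$ have weight at most $1$, so Claim~\ref{cla-theta} gives
$\|G_u\|\le2^{-w(u)}$. The identity $A\cdot\Lambda g=\Lambda(A(x^q)g)$, valid for all
series $A$ and $g$, shows that
$$ T^rg=\Lambda^r(G^{(r)}g),\qquad\text{where }
 G^{(r)}=G(x)G(x^q)\cdots G(x^{q^{r-1}}). $$
In particular $(T^rx^u)_u=G^{(r)}_{(Q-1)u}$. Now sum $G^{(r)}(z)$ over all $k$-tuples $z$
of $(Q-1)$th roots of unity. Only the monomials $x^{(Q-1)u}$ survive, while
Claim~\ref{cla-theta} evaluates each $G^{(r)}(z)$. We obtain
\begin{equation}\label{eq-trace}
 \sum_z\zeta^{\Tr(\overline{f(z)})}=\sum_zG^{(r)}(z)=(Q-1)^k\sum_u(T^rx^u)_u.
\end{equation}

Let $\mathcal B$ be the space of series $g$ with $\|g_u\|8^{w(u)}\to0$. It is complete
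under the norm $\|g\|=\max_u\|g_u\|8^{w(u)}$. Since $(Tg)_u=\sum_{v\le qu}G_{qu-v}\,g_v$
and $q\ge5$,
\begin{equation}\label{eq-decay}
 \|(Tg)_u\,x^u\|\le\max_v\,2^{w(v)-qw(u)}\,8^{w(u)-w(v)}\,\|g\|\le4^{-w(u)}\|g\|.
\end{equation}
So $T$ acts on $\mathcal B$ with norm at most $1$, and (\ref{eq-decay}) also holds with
$T^r$ in place of $T$.

\paragraph{A second basis.}
Let $H$ be the formal series $\exp(\pi(f-f_0))$, and define
$$ \nabla_ig=\frac{H^{-1}\,x_i\partial_i(Hg)}{\pi d_ic_i}
 =\frac{x_i\partial_ig}{\pi d_ic_i}+\frac{x_i\partial_if}{d_ic_i}\,g. $$
Since $f_u^q=f_u$, we have $G=\theta(f_0)H(x)/H(x^q)$, and so
$Tg=\theta(f_0)H^{-1}\Lambda(Hg)$. The operators $x_i\partial_i$ commute with each other
and satisfy $\Lambda\circ x_i\partial_i=q\,x_i\partial_i\circ\Lambda$. Conjugating by $H$
gives
\begin{equation}\label{eq-commute}
 \nabla_i\nabla_j=\nabla_j\nabla_i,\qquad T\nabla_i=q\nabla_iT.
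\end{equation}

On $\mathcal B$, multiplication by $x_i^{d_i}$ has norm $8$. It differs from $\nabla_i$
by an operator of norm at most $8\delta$, for some $\delta<1$ that we take to be the same
for all $i$. Indeed $\|d_ic_i\|=1$, so the first term of $\nabla_i$ has norm at most $4$,
and $x_i\partial_if/(d_ic_i)$ is $x_i^{d_i}$ plus finitely many terms of weight less than
$1$, with coefficients of absolute value at most $1$.

Given an exponent $u$, write $u_i=a_id_i+b_i$ with $0\le b_i<d_i$, and put
$$ e_u=e_{a,b}=\nabla^ax^b,\qquad\text{where }
 \nabla^a=\nabla_1^{a_1}\cdots\nabla_k^{a_k}. $$
Expanding this product and using the ultrametric inequality gives
$\|e_u-x^u\|\le\delta\|x^u\|$. So the operator $x^u\mapsto e_u$ is within $\delta$ of the
identity, and the geometric series gives it an inverse of norm $1$. Thus every
$g\in\mathcal B$ has a unique convergent expansion $g=\sum_ve_v^*(g)\,e_v$, whose terms
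have norm at most $\|g\|$.

The trace of $T^r$ is the same in both bases:
\begin{equation}\label{eq-bases}
 \sum_u(T^rx^u)_u=\sum_{u,v}e_v^*(x^u)\,(T^re_v)_u=\sum_ve_v^*(T^re_v).
\end{equation}
To justify the exchange of sums, note that by (\ref{eq-decay}) the $(u,v)$ term has
absolute value at most $4^{-w(u)}\|e_v^*(x^u)e_v\|/\|x^u\|$. This is at most $4^{-w(u)}$,
and for each fixed $u$ it tends to zero with $v$.

\paragraph{The trace in the second basis.}
Let $M$ be the $D\times D$ matrix with entries $M_{b',b}=e_{0,b'}^*(Tx^b)$, and write
$|a|=a_1+\dots+a_k$. By (\ref{eq-commute}),
$$ Te_{a,b}=q^{|a|}\,\nabla^aTx^b=q^{|a|}\sum_{a',b'}e_{a',b'}^*(Tx^b)\,e_{a+a',b'}. $$
So $T$ is block triangular with respect to $a$, with diagonal blocks $q^{|a|}M$. The
diagonal blocks of $T^r$ are then $Q^{|a|}M^r$. As $\|Q\|<1$, the right side of
(\ref{eq-bases}) equals $\sum_aQ^{|a|}\tr(M^r)=(1-Q)^{-k}\tr(M^r)$. Substituting in
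(\ref{eq-trace}) gives
$$ \sum_z\zeta^{\Tr(\overline{f(z)})}=(-1)^k\tr(M^r)
 =(-1)^k(\alpha_1^r+\dots+\alpha_D^r), $$
where the $\alpha_j\in\Omega$ are the eigenvalues of $M$. The finitely generated field
$\Q(\zeta,\alpha_1,\ldots,\alpha_D)$ has an embedding in $\Cplx$ that sends $\zeta$ to
$\chi(1)$. Under this embedding the left side becomes $S_r(f)$, for every $r$. \qed

\section{Explicitness of $E$}\label{sec-explicit}

The definition of $E$ involves no choices, so there is nothing to precompute. For $m<n$
all exponents are at most $2n$. Listing the first $2n$ powers of each coordinate and
adding up the required ones takes $O(n^2)$ operations in $\F_q$, and hence time
$\poly(n,\log q)$.

\section{Proof of Theorem~\ref{THM-main}}\label{sec-final}

There is nothing to prove if $m=0$. Otherwise $1\le m<k$ and $q>2n$, so
Theorem~\ref{thm-analysis} applies to the explicit map $E$. Since
$3n\le q^{(1-\beta)/4}$, the error is at most
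$$ (3n)^kq^{(m-k)/2}\le q^{(1-\beta)k/4}\cdot q^{-(1-\beta)k/2}=q^{-(1-\beta)k/4}, $$
as required. \qed

\medskip
To recover the statement in \cite{BDL16}, let $\beta<1/2$. If $m\ge1$ then $n\ge3$, and
so $(3n)^{4/(1-\beta)}\le n^{16}$. With $C=16/\log\log3$, Theorem~\ref{THM-main}
therefore covers every prime $q>n^{C\log\log n}$, whatever the factorization of $q-1$,
and the error is at most $q^{-k/8}$.

\begin{thebibliography}{GVJZ23}

\bibitem[AS89]{AS89}
A.~Adolphson and S.~Sperber.
\newblock Exponential sums and Newton polyhedra: cohomology and estimates.
\newblock {\em Annals of Mathematics}, 130(2):367--406, 1989.

\bibitem[BDL16]{BDL16}
J.~Bourgain, Z.~Dvir, and E.~Leeman.
\newblock Affine extractors over large fields with exponential error.
\newblock {\em Computational Complexity}, 25(4):921--931, 2016. arXiv:1401.6189.

\bibitem[Cha26]{Cha26}
E.~Chattopadhyay.
\newblock Near-optimal affine extractors over polynomial-sized fields.
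\newblock arXiv:2612.20055, 2026.

\bibitem[Del74]{Del74}
P.~Deligne.
\newblock La conjecture de Weil. I.
\newblock {\em Publ. Math. IH\'ES}, 43:273--307, 1974.

\bibitem[DL12]{DL12}
Z.~Dvir and S.~Lovett.
\newblock Subspace evasive sets.
\newblock In {\em Proceedings of the 44th STOC}, pages 351--358, 2012.

\bibitem[Dwo60]{Dwo60}
B.~Dwork.
\newblock On the rationality of the zeta function of an algebraic variety.
\newblock {\em American Journal of Mathematics}, 82:631--648, 1960.

\bibitem[Dwo62]{Dwo62}
B.~Dwork.
\newblock On the zeta function of a hypersurface.
\newblock {\em Publ. Math. IH\'ES}, 12:5--68, 1962.

\bibitem[GR08]{GR08}
A.~Gabizon and R.~Raz.
\newblock Deterministic extractors for affine sources over large fields.
\newblock {\em Combinatorica}, 28(4):415--440, 2008.

\bibitem[GVJZ23]{GVJZ23}
Z.~Guo, B.~L. Volk, A.~Jalan, and D.~Zuckerman.
\newblock Extractors for images of varieties.
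\newblock In {\em Proceedings of the 55th STOC}, pages 46--59, 2023. arXiv:2211.14497.

\bibitem[Ser62]{Ser62}
J.-P. Serre.
\newblock Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques.
\newblock {\em Publ. Math. IH\'ES}, 12:69--85, 1962.

\bibitem[Zha26]{Zha26}
D.~Zhang.
\newblock Notes on an elementary proof of Weil II from Hexagon.
\newblock arXiv:2611.30749, 2026.

\end{thebibliography}

\end{document}
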